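# A short proof of the diffusion limit for reflected random walks in the quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Budhiraja proved that a class of random walks in the quarter plane converges to a reflected Brownian motion that is not a semimartingale. We give a short proof by applying Dynkin's formula to powers of explicit quadratic forms. It needs no Skorokhod map, crossing decomposition, hitting-time estimate or change of measure. The same proof covers every pair of reflection directions and gives a polynomial bound on the time the walk spends near the corner.

## 1. The theorem

### 1.1 The limit process

Let $S=[0,\infty)^2$, $F_1=\{0\}\times(0,\infty)$ and $F_2=(0,\infty)\times\{0\}$, so that $\partial S=F_1\cup F_2\cup\{0\}$. Fix $b\in\mathbb R^2$, $\sigma_1,\sigma_2>0$ and $r_1,r_2\in\mathbb R$. Put

$$
d^{(1)}=(1,-r_2),\qquad d^{(2)}=(-r_1,1),\qquad Lf=b\cdot\nabla f+\tfrac12\sum_{i=1}^2\sigma_i^2\,\partial_i^2f .
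$$

A continuous $S$-valued process $X$ *solves the submartingale problem from* $z\in S$ if the following hold.

- **(S1)** $X_0=z$ almost surely.
- **(S2)** The process $f(X_t)-\int_0^tLf(X_s)\,ds$ is a submartingale in the filtration of $X$ whenever $f\in C_b^2(S)$ is constant near $0$ and $d^{(i)}\cdot\nabla f\ge0$ on $F_i$ for $i=1,2$.
- **(S3)** $\mathbb E\int_0^\infty\mathbf 1\{X_t=0\}\,dt=0$.

**Well-posedness** (Varadhan–Williams [11] for $b=0$; Lakner–Liu–Reed [9] for general $b$). *For each $z\in S$, a solution exists and is unique in law.*

The solution is called reflected Brownian motion (RBM). The cited papers assume unit variances and that a parameter $\alpha$ is less than $2$. The scaling $x_i\mapsto x_i/\sigma_i$ reduces our setting to theirs, with

$$
\alpha=\frac2\pi\Big(\arctan\frac{r_2\sigma_1}{\sigma_2}+\arctan\frac{r_1\sigma_2}{\sigma_1}\Big)\in(-2,2).
$$

### 1.2 The result of Atar and Budhiraja

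Let $Y^n$ be the continuous-time Markov chain on $\mathbb Z_+^2$ whose $i$-th coordinate

- increases by one at rate $\lambda_i^n$;
- decreases by one at rate $\mu_i^n$ when both coordinates are positive;
- decreases by one at rate $\mu_i^n+\nu_i^n$ when it is the only positive coordinate.

The parameters $\lambda^n_i,\mu^n_i,\nu^n_i$ are positive. For some $\mu_i,\nu_i>0$ and $\hat\lambda_i,\hat\mu_i,\hat\nu_i\in\mathbb R$, they satisfy

$$
\frac{\lambda_i^n-n\mu_i}{\sqrt n}\to\hat\lambda_i,\qquad
\frac{\mu_i^n-n\mu_i}{\sqrt n}\to\hat\mu_i,\qquad
\frac{\nu_i^n-n\nu_i}{\sqrt n}\to\hat\nu_i .
$$

The initial states are deterministic, and $n^{-1/2}Y^n_0\to z\in S$.

**Theorem A** ([2, Theorem 2.3]). *Suppose $\nu_1\nu_2>\mu_1\mu_2$. Then $n^{-1/2}Y^n$ converges in law in $D([0,\infty),S)$ to the RBM started from $z$ with*

$$
b_i=\hat\lambda_i-\hat\mu_i,\qquad \sigma_i^2=2\mu_i,\qquad r_1=\nu_1/\mu_2,\qquad r_2=\nu_2/\mu_1 .
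$$

The hypothesis says that $\alpha\in(1,2)$. For $\alpha<1$ one has the invariance principle of Williams [12], and for $\alpha=1$ the extended Skorokhod map of Ramanan [10]. Neither applies when $\alpha>1$.

Dubédat [3] and Kager [8] had earlier used the submartingale problem to identify limits of walks in wedges. They work out the occupation estimates for special walks with $\alpha=-1$ and remark on other angles. The proof in [2] is the only previous proof of Theorem A that I know.

### 1.3 What is new

The main contribution is a simpler proof of Theorem A. It uses only three properties of the rates, which we take as hypotheses.

Write $h=n^{-1/2}$ and $S_n=h\mathbb Z_+^2$. Let $X^n$ be a Markov chain on $S_n$ with deterministic $X^n_0\to z$. It jumps from $x$ to $x\pm he_i$ at rate $q^{n}_{i,\pm}(x)$, and jumps that would leave $S_n$ have rate zero. Its local drift and variances are

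$$
b_i^n=h\,(q^n_{i,+}-q^n_{i,-}),\qquad a_i^n=h^2(q^n_{i,+}+q^n_{i,-}).
$$

Throughout, $c$ and $C$ denote positive constants that do not depend on $n$ or $x$ and may change from line to line. The same uniformity applies to $O(\cdot)$. Assume, for $i=1,2$:

- **(H1)** $c\le a_i^n\le C$ on $S_n$.
- **(H2)** $b^n\to b$ and $a_i^n\to\sigma_i^2$, uniformly on $S_n\setminus\partial S$.
- **(H3)** $b^n=\sqrt n\,\kappa_i d^{(i)}+O(1)$ on $S_n\cap F_i$, for some constant $\kappa_i>0$.

**Theorem 1.** *Let $r_1,r_2\in\mathbb R$ be arbitrary and assume (H1)–(H3). Then $X^n$ converges in law in $D([0,\infty),S)$ to the RBM started from $z$. Moreover, there is $\delta>0$ such that for all $T<\infty$, $n\ge1$ and $\varepsilon\ge0$,*

$$
\mathbb E\int_0^T\mathbf 1\{|X^n_t|\le\varepsilon\}\,dt\le C_T\,(\varepsilon^2+1/n)^\delta . \tag{1}
$$

**Theorem 1 contains Theorem A.** Take $X^n=n^{-1/2}Y^n$. All rates are $O(n)$ and $a_i^n\ge\lambda_i^n/n\to\mu_i>0$, which gives (H1). In the interior,

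$$
b_i^n=(\lambda_i^n-\mu_i^n)/\sqrt n\to b_i,\qquad a_i^n=(\lambda_i^n+\mu_i^n)/n\to2\mu_i,
$$

which is (H2). On $F_1$,

$$
b^n=n^{-1/2}\big(\lambda_1^n,\ \lambda_2^n-\mu_2^n-\nu_2^n\big)=\sqrt n\,(\mu_1,-\nu_2)+O(1),
$$

and the computation on $F_2$ is symmetric. This is (H3) with $\kappa_i=\mu_i$. The inequality $\nu_1\nu_2>\mu_1\mu_2$ is not needed.

### 1.4 Tools and credit

We use no lemma from [2]. Apart from elementary facts about martingales and weak convergence, we need two results. One is the uniqueness statement of §1.1, which defines the limit. The other is the following.

**Aldous's criterion** ([1]; [7, Theorem VI.4.5 and Proposition VI.3.26]). *Let $X^n$ be càdlàg $\mathbb R^d$-valued processes. Suppose that for all $T,\varepsilon>0$ the variables $\sup_{t\le T}|X^n_t|$ are tight, and*

$$
\lim_{\theta\downarrow0}\limsup_n\sup_{\tau,\tau'}\mathbb P(|X^n_{\tau'}-X^n_\tau|\ge\varepsilon)=0,
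$$

*where the supremum is over stopping times $\tau\le\tau'\le(\tau+\theta)\wedge T$. Then $(X^n)$ is tight. If the jump sizes tend uniformly to zero, every limit point is continuous.*

Proving tightness through test functions is standard [4, §3.9]. Lyapunov functions built from quadratic forms are classical in the recurrence theory of quarter-plane walks; see Fayolle [5] and Fayolle–Malyshev–Menshikov [6]. A form like our $Q$ below is used in [2, Lemma 4.2] to bound a single exit time. The new steps are the choice of the polynomials $u_k$ in Step 1 and the use of a concave power of $Q$ in Step 2 to bound the whole occupation time at once.

## 2. Proof of Theorem 1

### The generator

For $x\in S_n$ define

$$
L_nf(x)=\sum_{i,\pm}q^n_{i,\pm}(x)\,[f(x\pm he_i)-f(x)],\qquad
\Gamma_nf(x)=\sum_{i,\pm}q^n_{i,\pm}(x)\,[f(x\pm he_i)-f(x)]^2 .
$$

For fixed $n$, the rates and jumps are bounded. So for every $f$ of polynomial growth,

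$$
f(X^n_t)-f(X^n_0)-\int_0^tL_nf(X^n_s)\,ds
$$

is a square-integrable martingale with predictable quadratic variation $\int_0^t\Gamma_nf(X^n_s)\,ds$. We refer to this as Dynkin's formula.

For $f\in C^2(S)$, Taylor's theorem and (H1) give

$$
L_nf=b^n\cdot\nabla f+\tfrac12\sum_ia_i^n\,\partial_i^2f+\mathcal E_nf, \tag{2}
$$

$$
|\mathcal E_nf(x)|\le C\sup_y|\nabla^2f(y)-\nabla^2f(x)|,\qquad \Gamma_nf(x)\le C\sup_y|\nabla f(y)|^2 . \tag{3}
$$

The suprema are over $y\in S$ with $|y-x|\le h$.

Define the boundary operator $Bf=\sum_i\kappa_i\mathbf 1_{F_i}\,d^{(i)}\cdot\nabla f$. If $\nabla f(0)=0$, then (2), (H2) and (H3) give, on all of $S_n$,

$$
L_nf=\sqrt n\,Bf+\tfrac12\sum_ia_i^n\,\partial_i^2f+O(|\nabla f|)+\mathcal E_nf . \tag{4}
$$

### Step 1. Tightness

Only the first term in (4) grows with $n$, so we use functions for which it vanishes. Put

$$
u_0=x_1x_2,\qquad u_1=x_1^2+2r_1x_1x_2,\qquad u_2=x_2^2+2r_2x_1x_2 .
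$$

On $F_1$ we have $u_0=u_1=0$ and $d^{(1)}\cdot\nabla u_2=2r_2x_2-2r_2x_2=0$. The symmetric statements hold on $F_2$. Hence $u_k\,Bu_k=0$ for each $k$, and by the chain rule $B(u_k^2)=B(u_k^3)=0$. By (3) and (4),

$$
|L_n(u_k^m)|\le C(1+|x|^{2m}),\qquad k=0,1,2,\quad m=2,3. \tag{5}
$$

Now set

$$
W=1+u_0^2+u_1^2+u_2^2,\qquad \Phi=(u_0^3,u_1^3,u_2^3).
$$

The identity $x_i^2=u_i-2r_iu_0$ shows that $1+|x|^4\le CW$ and that $\Phi$ is injective on $S$.

By (5), $L_nW\le KW$ for some constant $K$. Thus $e^{-Kt}W(X^n_t)$ is a positive supermartingale, and its initial value is bounded in $n$. Taking expectations and applying the maximal inequality gives

$$
\sup_{t\le T}\mathbb E|X^n_t|^4\le C_T,\qquad \mathbb P\Big(\sup_{t\le T}|X^n_t|\ge R\Big)\le C_TR^{-4}. \tag{6}
$$

Fix $R,\varepsilon>0$ and let $\zeta=\inf\{t:|X_t^n|>R\}$. On $\{|x|\le R\}$, the functions $L_n(u_k^3)$ and $\Gamma_n(u_k^3)$ are bounded uniformly in $n$, by (5) and (3). For stopping times $\tau\le\tau'\le(\tau+\theta)\wedge T$, Dynkin's formula therefore gives

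$$
\mathbb E\,|\Phi(X^n_{\tau'\wedge\zeta})-\Phi(X^n_{\tau\wedge\zeta})|^2\le C_R(\theta^2+\theta).
$$

By injectivity and compactness, there is $\eta>0$ such that $|\Phi(x)-\Phi(y)|\ge\eta$ whenever $x,y\in S$, $|x|,|y|\le R$ and $|x-y|\ge\varepsilon$. Hence

$$
\mathbb P(|X^n_{\tau'}-X^n_\tau|\ge\varepsilon)\le C_TR^{-4}+C_R\,\eta^{-2}(\theta^2+\theta).
$$

Let $\theta\to0$ and then $R\to\infty$. By Aldous's criterion, $(X^n)$ is tight. Its jumps have size $n^{-1/2}$, so its limit points are continuous.

### Step 2. Time on the faces and near the corner

Put

$$
Q=|x|^2+Ax_1x_2,\qquad A=1+2|r_1|+2|r_2|,\qquad U=Q+1/n .
$$

Then $|x|^2\le Q\le C|x|^2$ on $S$. On $F_1$ we have $d^{(1)}\cdot\nabla Q=(A-2r_2)x_2\ge|x|$, and likewise on $F_2$. Also $\partial_i^2Q=2$ and $\mathcal E_nQ=0$. So (4), (3) and (H1) give constants $c_0,C_0>0$ such that, on all of $S_n$,

$$
L_nQ\ge c_0+c_0\sqrt n\,|x|\,\mathbf 1_{\partial S}-C_0|x|,\qquad \Gamma_nQ\le C_0U . \tag{7}
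$$

*The faces.* Dynkin's formula for $Q$, together with (7) and (6), gives

$$
\mathbb E\int_0^T|X^n_t|\,\mathbf 1_{\partial S}(X^n_t)\,dt\le C_T/\sqrt n . \tag{8}
$$

*The corner.* By (7), near the origin $Q(X^n)$ resembles a squared Bessel process of positive dimension. This suggests using a power of $U$ slightly below one. Take

$$
\delta=\frac{c_0}{2(c_0+C_0)}\in(0,\tfrac12).
$$

For $v,w>0$, convexity gives $w^{-\delta}\ge v^{-\delta}\big(1-\delta(w-v)/v\big)$. Multiplying by $w$ and rearranging,

$$
w^{1-\delta}-v^{1-\delta}\ge v^{-\delta}\Big[(1-\delta)(w-v)-\delta\,\frac{(w-v)^2}{v}\Big].
$$

Take $v=U(x)$ and $w=U(x\pm he_i)$, and sum against the jump rates. By (7) and the choice of $\delta$,

$$
L_n(U^{1-\delta})\ \ge\ U^{-\delta}\Big[(1-\delta)L_nQ-\delta\,\frac{\Gamma_nQ}{U}\Big]\ \ge\ U^{-\delta}\Big[\frac{c_0}2-C_0|x|\Big].
$$

Since $U\ge|x|^2$, we have $|x|U^{-\delta}\le|x|^{1-2\delta}\le1+|x|$. Also $0\le U^{1-\delta}\le1+Q$. Dynkin's formula for $U^{1-\delta}$ and (6) now give

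$$
\frac{c_0}2\,\mathbb E\int_0^TU(X^n_t)^{-\delta}dt\ \le\ 1+\mathbb EQ(X^n_T)+C_0\,\mathbb E\int_0^T(1+|X^n_t|)\,dt\ \le\ C_T .
$$

On $\{|x|\le\varepsilon\}$ we have $U\le C(\varepsilon^2+1/n)$. This proves (1).

### Step 3. Identification of the limit

Pass to a subsequence along which $X^n\Rightarrow X$. By Step 1, $X$ is continuous, and (S1) is clear.

For each $t$ we have $X^n_t\Rightarrow X_t$, so $\mathbb P(X_t=0)\le\liminf_n\mathbb P(|X^n_t|<\varepsilon)$ for every $\varepsilon>0$. Fatou's lemma and (1) give

$$
\int_0^T\mathbb P(X_t=0)\,dt\le C_T\,\varepsilon^{2\delta}.
$$

Letting $\varepsilon\to0$ and then $T\to\infty$ proves (S3).

Now let $f$ be as in (S2); constants may depend on $f$. Then $Bf\ge0$. The first two derivatives of $f$ are bounded and vanish near $0$, so $|\nabla f|+|\nabla^2f|\le C|x|$. Using (4) on $\partial S$, and (2) with (H2) in the interior, we obtain

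$$
L_nf-Lf\ \ge\ -g_n,\qquad g_n:=C|x|\,\mathbf 1_{\partial S}+|\mathcal E_nf|+\varepsilon_n,
$$

for some nonnegative numbers $\varepsilon_n\to0$.

By (3), $\mathcal E_nf$ is uniformly bounded and tends to zero uniformly on bounded sets. Hence (6) gives $\mathbb E\int_0^T|\mathcal E_nf(X^n_s)|\,ds\to0$. Together with (8), this yields

$$
\mathbb E\int_0^Tg_n(X^n_s)\,ds\to0\qquad\text{for every }T. \tag{9}
$$

Fix $t_1<t_2$. Let $\psi$ be a continuous $[0,1]$-valued function of the values of a path at finitely many times in $[0,t_1]$. By Dynkin's formula,

$$
\begin{aligned}
&\mathbb E\Big[\psi(X^n)\Big(f(X^n_{t_2})-f(X^n_{t_1})-\int_{t_1}^{t_2}Lf(X^n_s)\,ds\Big)\Big]\\
&\qquad=\mathbb E\Big[\psi(X^n)\int_{t_1}^{t_2}(L_nf-Lf)(X^n_s)\,ds\Big]\ \ge\ -\,\mathbb E\int_0^{t_2}g_n(X^n_s)\,ds .
\end{aligned}
$$

The path functional in the first line is bounded, and it is continuous at every continuous path. Letting $n\to\infty$ and using (9),

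$$
\mathbb E\Big[\psi(X)\Big(f(X_{t_2})-f(X_{t_1})-\int_{t_1}^{t_2}Lf(X_s)\,ds\Big)\Big]\ge0 .
$$

Since $\psi$, $t_1$ and $t_2$ are arbitrary, (S2) holds.

Every limit point of the tight sequence $(X^n)$ therefore solves the submartingale problem from $z$. By uniqueness, the whole sequence converges to the RBM. ∎

## 3. Comparison with the original proof

Both proofs show tightness, verify (S1)–(S3) and invoke uniqueness. Both obtain (S2) by Taylor expansion once the boundary time is controlled. They differ in the other steps.

| Task | Proof in [2] | Proof here |
|---|---|---|
| Tightness | Three classes of time intervals, and oscillation bounds for half-plane Skorokhod maps (§3.1–3.3) | Squares and cubes of $u_0,u_1,u_2$ |
| Time on the faces | Comparison with the time at the origin, using $\nu_1\nu_2>\mu_1\mu_2$ (§3.4) | Dynkin's formula for $Q$ |
| Time near the corner | Upcrossing and downcrossing estimates, the harmonic function and strong Markov property from [11], and convergence of absorbed reflected paths (§4.1–4.2, Appendix A) | Dynkin's formula for $(Q+1/n)^{1-\delta}$ |
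| Nonzero drift | Girsanov's theorem and an $L^2$ bound on the density (§4.3, Appendix B) | No separate argument |
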